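\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Tur}{\mathrm{T}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}

\title{Sharp Bounds for the Robust Connectivity of Graphs on Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The robust connectivity $\kappa_\rho(G)$ of a graph $G$ is the largest number $c$ such that, for every set $R$ of vertices, some spanning tree of $G$ has at least $c|R|$ leaves in $R$. Bradshaw, Masa\v{r}\'ik, Novotn\'a, and Stacho showed that the infimum $\rho_r(\gamma)$ of $\kappa_\rho$ over $r$-connected graphs of Euler genus at most $\gamma$ has order $\gamma^{-1/r}$, and that $\frac{21}{256}\le\rho_3(0)\le\frac13$.

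We prove that every $3$-connected planar or projective-planar graph has three spanning trees such that each vertex is a leaf of at least one of them. Hence $\rho_3(0)=\rho_3(1)=\frac13$. We also give an exact formula for $\rho_3(\gamma)$ for all sufficiently large $\gamma$. For every $r\ge3$, we show that $\gamma^{1/r}\rho_r(\gamma)$ converges, and we express the limit in terms of hypergraph Tur\'an densities. Finally, we raise the constant in the lower bound valid for all $r$ and $\gamma$ from $\frac1{27}$ to $\frac15$.
\end{abstract}

\maketitle

\section{Introduction}

For a tree $T$, we write $\Lambda(T)$ for its set of leaves. How large $\Lambda(T)$ can be for a spanning tree $T$ of a given graph is a classical extremal question. A connected $n$-vertex graph of minimum degree at least $3$ has a spanning tree with at least $\frac n4+2$ leaves~\cite{KW}. This bound rises to $\frac{n+4}{3}$ when certain small configurations are forbidden, as shown by Griggs, Kleitman, and Shastri~\cite{GKS} for cubic graphs and by Bonsma and Zickfeld~\cite{BZ} in general.

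This paper concerns a version of the question in which only the leaves in a prescribed set are counted. It was introduced by Bradshaw, Masa\v{r}\'ik, and Stacho~\cite{BMS} as a tool for flexible list coloring.

\begin{definition}[Robust connectivity~\cite{BMS}]
For a connected graph $G$ and a nonempty set $R\subseteq V(G)$, let
\[
\ell(G,R)=\max_T\frac{|R\cap\Lambda(T)|}{|R|},
\]
where $T$ ranges over the spanning trees of $G$. The \emph{robust connectivity} of $G$ is $\kappa_\rho(G)=\min_R\ell(G,R)$.
\end{definition}

Connectivity alone does not keep $\kappa_\rho$ away from zero. The \emph{Levi graph} of a hypergraph is the bipartite incidence graph of its vertices and edges. Let $L_n$ be the Levi graph of the complete $3$-uniform hypergraph on $n\ge4$ vertices. Then $L_n$ is $3$-connected, but deleting any three of the $n$ original vertices disconnects it, so $\kappa_\rho(L_n)\le\frac2n$~\cite{BMS}. The situation changes on a fixed surface. For $r\ge3$, we define
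\[
\rho_r(\gamma)=\inf\{\kappa_\rho(G): G\text{ is $r$-connected and has Euler genus at most }\gamma\}.
\]

\begin{theorem}[Bradshaw, Masa\v{r}\'ik, Novotn\'a, and Stacho~\cite{BMNS}]\label{thm:old}
Let $r\ge3$. Then $\rho_r(\gamma)\ge\frac1{27}(\gamma+1)^{-1/r}$ for every $\gamma$, and $\rho_r(\gamma)<4\gamma^{-1/r}$ for infinitely many $\gamma$. Furthermore, $\frac{21}{256}\le\rho_3(0)\le\frac13$.
\end{theorem}

To our knowledge, these bounds have not been improved. There has been progress on the narrower class of planar triangulations. For that class, it is shown in~\cite{BMNS} that the bound $\kappa_\rho\ge\frac12$ is equivalent to the Albertson--Berman conjecture on induced forests, and this conjecture was disproved in 2026~\cite{Jung,Makarov,CGJ}.

\subsection{Our Results}

We first close the gap for planar graphs. Our proof also covers the projective plane.

\begin{theorem}\label{thm:three}
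Every $3$-connected graph of Euler genus at most $1$ has three spanning trees $T_1,T_2,T_3$ such that every vertex lies in $\Lambda(T_1)\cup\Lambda(T_2)\cup\Lambda(T_3)$. Consequently, $\rho_3(0)=\rho_3(1)=\frac13$.
\end{theorem}

Next, we show that the graphs $L_n$ are exactly extremal when the genus is large. For $n\ge4$, let
\[
g(n)=\begin{cases}
\frac{n(n-1)(n-2)}{12}-n+2&\text{if $n$ is even},\\[1mm]
\left\lceil\frac{n(n-1)^2}{12}\right\rceil-n+2&\text{if $n$ is odd},
\end{cases}
\]
and let $n(\gamma)$ be the largest $n$ with $g(n)\le\gamma$.

\begin{theorem}\label{thm:exact}
For all sufficiently large $\gamma$, we have $\rho_3(\gamma)=2/n(\gamma)$.
\end{theorem}

The number $g(n)$ is the Euler genus of $L_n$. This was proved for even $n$ by Jing and Mohar~\cite{JM}, who announced a separate treatment of odd $n$. Since we know of no published proof for odd $n$, we include a short one that covers both cases (Theorem~\ref{thm:genus}).

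For higher connectivity, we obtain the sharp constant in terms of Tur\'an densities. The \emph{Tur\'an number} $\Tur(n,k,r)$ is the least number of edges in an $r$-uniform hypergraph on $n$ vertices in which every $k$-set contains an edge. The \emph{Tur\'an density} $t(k,r)$ is the limit of $\Tur(n,k,r)/\binom nr$ as $n\to\infty$, which is known to exist~\cite{Sid}. For integers $\alpha\ge r-1$, let
\[
c_r(\alpha)=\alpha\left(\frac{(r-2)\,t(\alpha+1,r)}{2\,r!}\right)^{1/r},
\qquad\text{and let}\qquad c_r=\min_{\alpha\ge r-1}c_r(\alpha).
\]

\begin{theorem}\label{thm:limit}
For every $r\ge3$, we have $\rho_r(\gamma)=(c_r+o(1))\,\gamma^{-1/r}$ as $\gamma\to\infty$. Moreover, $c_3=(2/3)^{1/3}$.
\end{theorem}

For $r\ge4$, the value of $c_r$ depends on Tur\'an densities that are not known. Complete hypergraphs correspond to $\alpha=r-1$, and they need not be optimal. Indeed, Giraud's bound $t(5,4)\le\frac5{16}$~\cite{Giraud} gives $c_4(4)^4\le\frac{80}{24}<\frac{81}{24}=c_4(3)^4$. Together with Theorem~\ref{thm:deCaen} below, it yields $1.27<c_4<1.36$.

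Our last result holds for all values of the parameters.

\begin{theorem}\label{thm:uniform}
If $r\ge3$ and $G$ is an $r$-connected graph of Euler genus $\gamma$, then $\kappa_\rho(G)\ge\frac15(\gamma+1)^{-1/r}$.
\end{theorem}

The planar case shows that $\frac15$ cannot be replaced by any constant larger than $\frac13$.

\medskip
\noindent\textbf{Structure of the paper.}
Section~\ref{sec:planar} contains the proof of Theorem~\ref{thm:three}. In Section~\ref{sec:lower}, we establish lower bounds for graphs of bounded genus, including Theorem~\ref{thm:uniform}. In Section~\ref{sec:levi}, we construct matching examples and deduce Theorems~\ref{thm:exact} and~\ref{thm:limit}.

\subsection{Preliminaries}

Graphs are finite and simple unless stated otherwise, while hypergraphs may have repeated edges. For $X\subseteq V(G)$, we write $N(X)$ for the set of vertices outside $X$ that have a neighbor in $X$. Two disjoint vertex sets are \emph{adjacent} if an edge joins them. We follow~\cite{MT} for graphs on surfaces. Euler genus does not increase when we take minors, and a bipartite graph with $v\ge3$ vertices and Euler genus at most $\gamma$ has at most $2(v+\gamma-2)$ edges.

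Let $G$ be a connected graph with at least three vertices. We call $S\subseteq V(G)$ a \emph{leaf set} if $S\subseteq\Lambda(T)$ for some spanning tree $T$. Equivalently, $G-S$ is connected and every vertex of $S$ has a neighbor outside $S$. Subsets of leaf sets are leaf sets, and in an $r$-connected graph, every set of at most $r-1$ vertices is a leaf set. We write $\alpha(G,R)$ for the largest size of a leaf set contained in $R$, so that $\ell(G,R)=\alpha(G,R)/|R|$.

We will use the following known results.

\begin{theorem}[Tutte~\cite{Tutte}]\label{thm:Tutte}
The cycle space of a $3$-connected graph $G$ is generated by the induced cycles $C$ for which $G-V(C)$ is connected.
\end{theorem}

\begin{theorem}[Bonsma and Zickfeld~\cite{BZ}]\label{thm:BZ}
Every $3$-connected graph on $n$ vertices has a leaf set of size at least $n/3$.
\end{theorem}

More precisely, \cite[Theorem~1]{BZ} provides $\frac{n+4}3$ leaves in every connected graph of minimum degree at least $3$ that contains no \emph{$2$-necklace} and no \emph{$2$-blossom}. Each of these configurations contains a subgraph on four or seven vertices that is attached to the rest of the graph at only two vertices. A $3$-connected graph containing one of them therefore has at most seven vertices, and it has a spanning tree with at least three leaves.

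\begin{theorem}[de Caen~\cite{deCaen}; see also~\cite{Sid}]\label{thm:deCaen}
If $n>\alpha\ge r-1$, then
\[
\Tur(n,\alpha+1,r)\ge\frac{n-\alpha}{r}\cdot\binom n{r-1}\Big/\binom{\alpha}{r-1}.
\]
In particular, $t(\alpha+1,r)\ge1/\binom\alpha{r-1}$.
\end{theorem}

It follows that $c_r(\alpha)^r\ge\frac{(r-2)\alpha}{2r}$, so the minimum that defines $c_r$ exists. For $r=3$, it follows that $c_3(\alpha)^3\ge\frac{\alpha^2}{6(\alpha-1)}$. Since $t(3,3)=1$, we obtain
\begin{equation}\label{eq:c3}
c_3(2)^3=\tfrac23\qquad\text{and}\qquad c_3(\alpha)^3\ge\tfrac34\quad\text{for }\alpha\ge3.
\end{equation}

\section{Planar and Projective-Planar Graphs}\label{sec:planar}

In this section, we partition the vertices of a $3$-connected graph of Euler genus at most $1$ into three leaf sets. We build on the argument of Poh~\cite{Poh} and Goddard~\cite{Goddard} that a planar graph can be partitioned into three linear forests. In that argument, a region bounded by two monochromatic paths is split by a path of the third color. We will require each new path to be adjacent to both of the old ones, and to cut off no vertex from them. This will keep the complement of each color class connected.

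We need two lemmas. The first is a local form of Tutte's theorem on nonseparating paths~\cite{Tutte}, and it is proved by the usual rerouting argument.

\begin{lemma}\label{lem:path}
Let $G$ be $3$-connected, and let $P\subseteq V(G)$ induce a connected subgraph. Let $p,q\in P$ be vertices, possibly equal, each with a neighbor outside $P$. Then $G[P]$ contains an induced $p$--$q$ path $C$ such that every component of $G[P]-V(C)$ has a neighbor outside $P$.
\end{lemma}

\begin{proof}
For an induced $p$--$q$ path $C$ in $G[P]$, let $W(C)$ be the set of vertices that are joined to $V(G)\setminus P$ by a (possibly trivial) path in $G-V(C)$. We choose $C$ so that $W=W(C)$ is as large as possible. We call a vertex of $C$ \emph{marked} if it has a neighbor in $W$, and we note that $p$ and $q$ are marked. We call a component $K$ of $G[P]-V(C)$ \emph{hidden} if it is disjoint from $W$. In this case, $N(K)\subseteq V(C)$, and $|N(K)|\ge3$ by $3$-connectivity. Let $I_K$ be the shortest subpath of $C$ that contains $N(K)$.

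We claim that no internal vertex $v$ of $I_K$ is marked. Indeed, if we remove the internal vertices of $I_K$ from $V(C)$ and add $K$, then we obtain a connected set containing $p$ and $q$. A shortest $p$--$q$ path $C'$ within this set is induced and avoids $W\cup\{v\}$. If $v$ were marked, then $W(C')\supseteq W\cup\{v\}$, contrary to the choice of $C$.

Now, suppose that a hidden component exists. By the claim, $C$ has an unmarked vertex. Hence $C$ has a subpath $J$ with marked ends $x,y$ and with a nonempty interior consisting of unmarked vertices. If a hidden component $K$ has a neighbor in the interior of $J$, then $I_K\subseteq J$, since neither $x$ nor $y$ is internal to $I_K$. Let $U$ be the union of the interior of $J$ and all such components $K$. As $C$ is induced, $N(U)\subseteq\{x,y\}$. Thus $\{x,y\}$ separates $U$ from $V(G)\setminus P$, a contradiction.
\end{proof}

The second lemma tells us how to choose the ends of the path.

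\begin{lemma}\label{lem:ends}
Let $ab$ be an edge of a planar graph $H$, where $a$ and $b$ have degree at least $2$. There exist $p\in N(a)\setminus\{b\}$ and $q\in N(b)\setminus\{a\}$ such that, for every $p$--$q$ path $C$ in $H-\{a,b\}$, no component of $H-\{a,b\}-V(C)$ is adjacent to both $a$ and $b$.
\end{lemma}

\begin{proof}
We fix a plane embedding of $H$. Let $ap$ be the edge that follows $ab$ clockwise around $a$, and let $bq$ be the edge that follows $ba$ clockwise around $b$. The path $C$ and the edges $qb,ba,ap$ form a cycle $Z$, which we traverse in the direction $q,b,a,p$. All edges at $a$ that are not in $Z$ leave $Z$ to the right, and all edges at $b$ that are not in $Z$ leave $Z$ to the left. The lemma follows, since each component of $H-V(Z)$ lies on one side of $Z$.
\end{proof}

\begin{proposition}\label{prop:partition}
Let $G$ be $3$-connected, and let $A_1$ be a nonempty leaf set such that $G[A_1]$ is connected and the graph $G/A_1$ obtained by contracting $A_1$ is planar. Then $V(G)$ can be partitioned into three leaf sets.
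\end{proposition}

\begin{proof}
We construct disjoint vertex sets $A_1,A_2,\dots$, called \emph{parts}, and we give each part a color from $\{1,2,3\}$. We maintain the following properties.
\begin{enumerate}
\item[(a)] Each part other than $A_1$ induces a path, and adjacent parts have different colors.
\item[(b)] The parts $A_1$ and $A_2$ are adjacent. Each later part is adjacent to two earlier parts of different colors.
\item[(c)] Each component of the graph induced by the uncolored vertices is adjacent to exactly two parts, and these two parts are adjacent to each other.
\end{enumerate}

To begin, we let $A_2=\{v\}$ for some $v\in N(A_1)$, and we give $A_1$ and $A_2$ the colors $1$ and $2$. Every component of $G-A_1-v$ is adjacent to $v$, because $G-A_1$ is connected. It is also adjacent to $A_1$, because $G-v$ is connected. Thus (a)--(c) hold.

Now, let $P$ be the vertex set of an uncolored component, and let $A$ and $B$ be the two parts adjacent to it. Let $H$ be obtained from $G[A\cup B\cup P]$ by contracting $A$ and $B$ to vertices $a$ and $b$. The set $A_1$ either is one of $A,B$ or is disjoint from $A\cup B\cup P$. Hence $H$ is a minor of $G/A_1$, so $H$ is planar. We choose $p,q\in P$ by Lemma~\ref{lem:ends}, and then we choose an induced $p$--$q$ path $C$ in $G[P]$ by Lemma~\ref{lem:path}. We let $V(C)$ be the next part, and we give it the color used by neither $A$ nor $B$.

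The new part is adjacent to $A$ and $B$ and to no other part, so (a) and (b) still hold. Every component of $G[P]-V(C)$ is adjacent to $V(C)$, since $G[P]$ is connected. It is adjacent to at least one of $A,B$ by Lemma~\ref{lem:path}, and to at most one of them by Lemma~\ref{lem:ends}. Hence (c) also holds, and we may continue until every vertex is colored.

Finally, let $S_i$ be the set of vertices of color $i$. The set $(A_1\cup A_2)\setminus S_i$ is nonempty and connected. By (b), every later part is adjacent to an earlier part that is disjoint from $S_i$. By induction on the parts, $G-S_i$ is connected. Furthermore, every vertex has a neighbor outside its own part. For $A_1$, this holds because $A_1$ is a leaf set; for the other parts, it holds because they induce paths and $G$ has minimum degree at least $3$. By (a), such a neighbor has a different color. Therefore, each $S_i$ is a leaf set.
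\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
If $G$ is planar, then we apply Proposition~\ref{prop:partition} with $A_1$ consisting of a single vertex. Otherwise, we embed $G$ in the projective plane. Since $G$ is not planar, it has a one-sided cycle. A cycle is one-sided exactly when it has an odd number of edges of negative signature, and this parity is a linear function on the cycle space. By Theorem~\ref{thm:Tutte}, there is a one-sided induced cycle $C$ for which $G-V(C)$ is connected. As $G$ has minimum degree at least $3$, the set $A_1=V(C)$ is a leaf set. Collapsing a one-sided simple closed curve to a point turns the projective plane into a sphere, so $G/A_1$ is planar, and Proposition~\ref{prop:partition} applies again.

In both cases, we obtain three leaf sets covering $V(G)$, and hence three spanning trees as required. For any $R\subseteq V(G)$, one of these sets contains at least a third of $R$. Together with Theorem~\ref{thm:old}, this gives $\frac13\le\rho_3(1)\le\rho_3(0)\le\frac13$.
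\end{proof}

We note that when $G$ is planar, each of our three leaf sets also induces a linear forest.

\section{Graphs of Bounded Genus}\label{sec:lower}

In this section, we prove our lower bounds for general surfaces. A subset of $R$ can fail to be a leaf set because of the way $R$ is interconnected, or because it surrounds a component of $G-R$. We treat these two obstacles separately. We will see that a small random subset of $R$ rarely meets the first obstacle, whatever the genus, while the second obstacle leads to a Tur\'an problem.

For $R\subseteq V(G)$, the \emph{torso} $G_R$ is the graph on $R$ in which two vertices are adjacent if $G$ has a path between them with no internal vertex in $R$. We let $\cH_R$ be the hypergraph on $R$ that has one edge $N(K)$ for each component $K$ of $G-R$.

\begin{lemma}\label{lem:torso}
Let $r\ge3$, let $G$ be an $r$-connected graph of Euler genus at most $\gamma$, and let $R\subseteq V(G)$ with $|R|=n>r$.
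\begin{enumerate}
\item[(i)] The graph $G_R$ is $r$-connected, and every edge of $\cH_R$ has at least $r$ vertices.
\item[(ii)] If $\cH_R$ has $m$ edges, then $(r-2)m\le2(n+\gamma-2)$.
\item[(iii)] A leaf set of $G_R$ that contains no edge of $\cH_R$ is a leaf set of $G$.
\item[(iv)] If a leaf set $S$ of $G_R$ with $|S|\ge2$ contains $h$ edges of $\cH_R$, then $(r-2)h\le|S|+2\gamma-2$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $X\subseteq R$, two vertices of $R\setminus X$ are connected in $G-X$ if and only if they are connected in $G_R-X$. Hence $G_R$ is $r$-connected. If $K$ is a component of $G-R$, then either $N(K)=R$ or $N(K)$ separates $G$, so $|N(K)|\ge r$. This proves (i). Contracting the components of $G-R$ and deleting the edges inside $R$ gives a bipartite minor with $n+m$ vertices and at least $rm$ edges. This proves (ii).

Now, let $S$ be a leaf set of $G_R$. Then $R\setminus S$ lies in a single component $M$ of $G-S$. Every vertex of $S$ has a neighbor in $M$, because it has a $G_R$-neighbor in $R\setminus S$. The remaining components of $G-S$ are exactly the components $K$ of $G-R$ with $N(K)\subseteq S$. This proves (iii). Contracting the components of $G-S$ and deleting the edges inside $S$ gives a bipartite minor with $|S|+h+1$ vertices and at least $rh+|S|$ edges. This proves (iv).
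\end{proof}

\begin{lemma}\label{lem:ineq}
Let $r\ge3$, let $G$ be an $r$-connected graph of Euler genus at most $\gamma$, and let $R\subseteq V(G)$. Write $\alpha=\alpha(G,R)$, and suppose that $|R|>3\alpha$. Then $\alpha\ge r-1$, and there is an integer $s\ge|R|/3$ such that
\begin{equation}\label{eq:main}
\frac{r-2}{r}\,(s-\alpha)\binom s{r-1}\Big/\binom\alpha{r-1}\le s+2\gamma-2.
\end{equation}
In particular, $x=s/\alpha$ satisfies
\begin{equation}\label{eq:weak}
\frac{r-2}{r}\,(x-1)x^{r-1}\le x+\frac{2\gamma}{\alpha}.
\end{equation}
\end{lemma}

\begin{proof}
Since $R$ is not a leaf set, we have $\alpha\ge r-1$ and $|R|>r$. By Theorem~\ref{thm:BZ}, the torso $G_R$ has a leaf set $S$ of size $s\ge|R|/3>\alpha$. By Lemma~\ref{lem:torso}(iii), every $(\alpha+1)$-subset of $S$ contains an edge of $\cH_R$. This remains true when each edge is replaced by one of its $r$-subsets, so $S$ contains at least $\Tur(s,\alpha+1,r)$ edges of $\cH_R$. Now \eqref{eq:main} follows from Theorem~\ref{thm:deCaen} and Lemma~\ref{lem:torso}(iv). To obtain \eqref{eq:weak}, we divide by $\alpha$ and use $\binom s{r-1}/\binom\alpha{r-1}\ge x^{r-1}$.
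\end{proof}

This is already enough for our uniform bound.

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
By Theorem~\ref{thm:three}, we may assume that $\gamma\ge2$. Suppose that $|R|>5(\gamma+1)^{1/r}\alpha$ for some set $R$, where $\alpha=\alpha(G,R)$. We take $s$ and $x$ from Lemma~\ref{lem:ineq}, so that $x>\frac53(\gamma+1)^{1/r}$.

First, suppose that $r\ge4$. Since $x-1>\frac25x$, the left side of \eqref{eq:weak} exceeds $\frac15x^r$. On the other hand, we have $\alpha\ge3$, $x^{r-1}>(\frac53)^3\,3^{3/4}>10$, and $\gamma<(\frac35)^4x^r<0.13\,x^r$. The right side of \eqref{eq:weak} is therefore less than $(0.1+0.09)x^r$, a contradiction.

Now, suppose that $r=3$. Then $x>\frac53\,3^{1/3}>\frac{12}5$, and $\gamma+1<(\frac35)^3x^3<\frac29x^3$. The left side of \eqref{eq:main} equals
\[
\frac{x(x-1)}3\left(s+\frac{s-\alpha}{\alpha-1}\right)\ge\frac{x(x-1)}3\,(s+x-1).
\]
Using $x(x-1)>3$ and $s\ge2x$, we obtain
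\[
\frac49x^3-4>2\gamma-2\ge2x\left(\frac{x(x-1)}3-1\right)+\frac{x(x-1)^2}3=x^3-\frac43x^2-\frac53x.
\]
This rearranges to $\frac59(x-\frac{12}5)(x^2-3)<0$, which is false.
\end{proof}

For sharp bounds, we cannot afford to discard two thirds of $R$. The next lemma avoids this loss. Its proof is an averaged version of the component-merging procedure of~\cite{BMS,BMNS}, in the spirit of the random contraction method~\cite{KS}.

\begin{lemma}\label{lem:random}
Let $H$ be a $3$-connected graph on $n$ vertices, and let $1\le s<n$. A uniformly random $s$-subset of $V(H)$ is a leaf set with probability at least $1-24s^{3/2}n^{-1/2}-3s^2/n$.
\end{lemma}

\begin{proof}
Every $3$-connected graph on $n$ vertices has a $3$-connected spanning subgraph with at most $3n$ edges~\cite{NI}, so we may assume that $|E(H)|\le3n$. For $S\subsetneq V(H)$, let $c(S)$ be the number of components of $H-S$, and let $e(S)$ be the number of edges of $H[S]$. For $v\in S$, let $d(v)$ be the number of components of $H-S$ adjacent to $v$, so that $c(S)-c(S\setminus\{v\})=d(v)-1$. We claim that
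\begin{equation}\label{eq:drop}
\sum_{v\in S}(d(v)-1)\ge\frac32\,(c(S)-1)-2e(S).
\end{equation}

Let $S_0$ be the set of vertices $v\in S$ that have no neighbor in $S$ and satisfy $d(v)=1$. These vertices contribute $0$ to the sum. Every other vertex $v\in S$ either has $d(v)\ge2$ and contributes at least $\frac12d(v)$, or has a neighbor in $S$ and contributes at least $\frac12d(v)-1$. The sum is therefore at least $\frac12\sum_{v\in S\setminus S_0}d(v)-2e(S)$, which proves \eqref{eq:drop} when $c(S)=1$. If $c(S)\ge2$ and $K$ is a component of $H-S$, then $N(K)\setminus S_0$ separates $K\cup(N(K)\cap S_0)$ from the other components. Hence $|N(K)\setminus S_0|\ge3$. It follows that $\sum_{v\in S\setminus S_0}d(v)\ge3c(S)$, which proves \eqref{eq:drop}.

Let $\phi_j\ge0$ be the expectation of $c(S)-1$ for a uniformly random $j$-set $S$. The expectation of $e(S)$ is at most $3j^2/n$. Averaging \eqref{eq:drop} gives $j(\phi_j-\phi_{j-1})\ge\frac32\phi_j-6j^2/n$. For $2\le j<n$, Bernoulli's inequality then yields
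\[
\phi_{j-1}\le\left(1-\frac3{2j}\right)\phi_j+\frac{6j}n\le\left(\frac{j-1}j\right)^{3/2}\phi_j+\frac{12(j-1)}n.
\]
We divide by $(j-1)^{3/2}$ and sum over $s<j<n$. Since $\phi_{n-1}=0$, we obtain
\[
\frac{\phi_s}{s^{3/2}}\le\frac{12}n\sum_{i=s}^{n-2}i^{-1/2}\le\frac{24}{\sqrt n}.
\]
A set $S$ with $c(S)=1$ and $e(S)=0$ is a leaf set, so the lemma follows from Markov's inequality.
\end{proof}

\begin{proposition}\label{prop:lower}
Fix $r\ge3$ and $C>0$. For $i\ge1$, let $G_i$ be an $r$-connected graph of Euler genus at most $\gamma_i$, where $\gamma_i\to\infty$, and let $R_i\subseteq V(G_i)$ satisfy $\ell(G_i,R_i)\le C\gamma_i^{-1/r}$. Then $\alpha(G_i,R_i)$ takes a constant value $\alpha\ge r-1$ along some subsequence, and along this subsequence,
\[
\liminf\gamma_i^{1/r}\,\ell(G_i,R_i)\ge c_r(\alpha).
\]
\end{proposition}

\begin{proof}
We omit the index $i$, and we write $n=|R|$ and $\alpha=\alpha(G,R)$. Since $n/\alpha\ge\gamma^{1/r}/C\to\infty$, Lemma~\ref{lem:ineq} eventually applies, with $x\ge\gamma^{1/r}/(3C)$. Dividing \eqref{eq:weak} by $x^r$ gives $\frac{r-2}r-o(1)\le2(3C)^r/\alpha$. Hence $\alpha$ is bounded, and we pass to a subsequence on which it is constant.

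Let $m$ be the number of edges of $\cH_R$. We replace each edge by one of its $r$-subsets, and we call the resulting hypergraph $\cH'$. Fix an integer $s>\alpha$, and let $S$ be a uniformly random $s$-subset of $R$. By Lemma~\ref{lem:random}, $S$ is a leaf set of $G_R$ with probability $1-o(1)$. In this event, every $(\alpha+1)$-subset of $S$ contains an edge of $\cH'$, by Lemma~\ref{lem:torso}(iii). Taking the expected number of edges of $\cH'$ inside $S$, we find that
\[
m\binom sr\Big/\binom nr\ge(1-o(1))\,\Tur(s,\alpha+1,r).
\]
As $s$ is arbitrary, $\liminf m/\binom nr\ge t(\alpha+1,r)$. By Lemma~\ref{lem:torso}(ii), we have $\gamma\ge\frac{r-2}2m-n$, so
\[
\liminf\frac\gamma{n^r}\ge\frac{(r-2)\,t(\alpha+1,r)}{2\,r!}.
\]
Since $\ell(G,R)=\alpha/n$, the proof is complete.
\end{proof}

Finally, when $r=3$ and $\alpha=2$, we can identify the obstruction exactly.

\begin{lemma}\label{lem:minor}
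Let $G$ be $3$-connected, and let $R\subseteq V(G)$ with $|R|=n\ge4$. If $\alpha(G,R)=2$, then $L_n$ is a minor of $G$.
\end{lemma}

\begin{proof}
Suppose that distinct vertices $u,v\in R$ are not adjacent in $G_R$. The graph $G_R-\{u,v\}$ is connected and has at least two vertices, so it has a vertex $w$ whose deletion leaves it connected. As $G_R$ has minimum degree at least $3$, the set $\{u,v,w\}$ is a leaf set of $G_R$. It contains no edge of $\cH_R$, because these edges are cliques of $G_R$ with at least three vertices. By Lemma~\ref{lem:torso}(iii), we get $\alpha(G,R)\ge3$, a contradiction.

Therefore, $G_R$ is complete, and every triple in $R$ is a leaf set of $G_R$. By Lemma~\ref{lem:torso}(iii) again, every triple in $R$ is an edge of $\cH_R$. Contracting the components of $G-R$ now gives a graph containing $L_n$.
\end{proof}

\section{Embeddings of Levi Graphs}\label{sec:levi}

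In this section, we show that the bounds of Section~\ref{sec:lower} are attained by Levi graphs. For this purpose, we need embeddings in which almost all faces are quadrilaterals. Jing and Mohar~\cite{JM} construct such embeddings of $L_n$ from explicit families of compatible Eulerian circuits. We use an exchange argument, similar to the standard way of merging closed trails, which works for any uniform hypergraph.

Let $r\ge3$, and let $\cF$ be an $r$-uniform hypergraph whose Levi graph $L(\cF)$ is connected. We refer to the $n$ vertices of $\cF$ as \emph{points} and to its $m$ edges as \emph{blocks}. We fix a cyclic order on each block. A \emph{corner} is a path $uev$ in $L(\cF)$ in which $u$ and $v$ are consecutive points of the block $e$, and the \emph{type} of this corner is the pair $\{u,v\}$. There are $rm$ corners, and every edge of $L(\cF)$ lies in exactly two of them.

Let $O$ be the graph on the points whose edges are the types that occur an odd number of times. Each point lies in an even number of corners, so all degrees in $O$ are even, and $O$ decomposes into cycles. For a point $u$, we say that two blocks containing $u$ are \emph{related} if both have a corner of type $\{u,v\}$ for some $v$. We let $z_u$ be the number of classes of the equivalence relation that this generates, and we note that $z_u\le n-1$.

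\begin{lemma}\label{lem:embed}
If $O$ decomposes into $k$ cycles, then the Euler genus of $L(\cF)$ is at most
\[
2-n+\frac{r-2}2\,m+\frac{|E(O)|}2-k+\sum_u(z_u-1).
\]
In particular, it is at most $\frac{r-2}2m+2n^2$.
\end{lemma}

\begin{proof}
We partition the corners into closed walks as follows. For each of the $k$ cycles, we choose one corner of each type appearing on that cycle, and we concatenate these corners along the cycle. An even number of corners of each type remain, and we pair corners of equal type to form quadrilaterals. We call any partition obtained in this way a \emph{face system}. Every face system has $f=k+\frac12(rm-|E(O)|)$ walks.

Given a face system, the \emph{link} $\Gamma_u$ of a point $u$ is the multigraph on the blocks containing $u$ that has an edge $ee'$ for each passage $e,u,e'$ of a walk through $u$. Each link is $2$-regular, with loops counted twice, so it is a disjoint union of cycles. We choose a face system that minimizes the total number $z$ of cycles in all links.

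We claim that any two blocks $e_1,e_2$ having corners of type $\{u,v\}$ lie on the same cycle of $\Gamma_u$. Suppose otherwise. At most one corner of this type lies on one of the $k$ special walks, so we may assume that $ue_2v$ lies on a quadrilateral $u,e_2,v,e_3$. Since $e_2e_3$ is an edge of $\Gamma_u$, the corner $ue_1v$ lies on a different walk, say $\dots,e_0,u,e_1,v,e_0',\dots$. We may exchange $ue_1v$ with $ue_2v$, or with $ue_3v$. Either exchange gives a face system and affects only the links $\Gamma_u$ and $\Gamma_v$. In $\Gamma_u$, the edges $e_0e_1,e_2e_3$ are replaced by $e_0e_2,e_1e_3$ or by $e_0e_3,e_1e_2$, respectively. The two old edges lie on different cycles, so both exchanges merge these cycles. In $\Gamma_v$, the two exchanges reconnect the edges $e_0'e_1,e_2e_3$ in the two possible ways, and at least one of these does not increase the number of cycles. This contradicts the minimality of $z$ and proves the claim. Hence $z\le\sum_uz_u$.

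Now, we split each point $u$ into one copy for each cycle of $\Gamma_u$, adjacent to the blocks on that cycle, and we attach a disk along each walk. Every edge lies on two sides of disks, and the disks around every vertex form a single cycle. We thus obtain a closed surface, possibly disconnected, with Euler characteristic $z+m-rm+f$. Using $z-n$ tubes in total, we join the copies of each point, and we identify these copies along the tubes. Each tube lowers the Euler characteristic by $2$. The result is a connected surface in which $L(\cF)$ is embedded, and its Euler genus is
\[
2-n+(r-1)m-f+(z-n).
\]
Substituting the value of $f$ completes the proof.
\end{proof}

\begin{theorem}\label{thm:genus}
For every $n\ge4$, the Euler genus of $L_n$ is $g(n)$.
\end{theorem}

\begin{proof}
Here $r=3$ and $m=\binom n3$, and each pair of points is the type of $n-2$ corners. Any two triples that contain $u$ and share a second point are related, so $z_u=1$ for all $u$. If $n$ is even, then $O$ has no edges, and Lemma~\ref{lem:embed} gives the upper bound $2-n+\frac m2=g(n)$.

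If $n$ is odd, then $O=K_n$. This graph decomposes into triangles when $n\equiv1,3\pmod6$, and into triangles and one $4$-cycle when $n\equiv5\pmod6$; see~\cite{LR}. We may therefore take $k=\lfloor\frac13\binom n2\rfloor$. The bound of Lemma~\ref{lem:embed} is then an integer in the interval $[b,b+1)$, where
\[
b=2-n+\frac m2+\frac16\binom n2=\frac{n(n-1)^2}{12}-n+2.
\]
Hence it equals $g(n)$.

For the lower bound, we consider a cellular embedding of $L_n$ of minimum Euler genus $\gamma$, with $f$ faces. Since blocks have degree $3$, every corner appears exactly once on the facial walks. Every face has at least two corners, and if it has exactly two, then they have the same type. Let $q$ be the number of corners on faces with at least three corners. Then $f\le\frac{3m-q}2+\frac q3$, and so
\[
\gamma=2-n+2m-f\ge2-n+\frac m2+\frac q6.
\]
If $n$ is odd, then every type occurs an odd number of times, so $q\ge\binom n2$. In both cases, $\gamma\ge g(n)$.
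\end{proof}

We are now ready to prove the two remaining theorems.

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
Proposition~\ref{prop:lower} implies that $\liminf\gamma^{1/r}\rho_r(\gamma)\ge c_r$, and \eqref{eq:c3} gives the value of $c_3$.

For the upper bound, we choose $\alpha$ with $c_r(\alpha)=c_r$, and we write $t=t(\alpha+1,r)$. For large $n$, we take an $r$-uniform hypergraph with $n$ points and $\Tur(n,\alpha+1,r)$ blocks in which every $(\alpha+1)$-set contains a block. We add $r$ new blocks through each pair of points, allowing repetitions, and we let $G$ be the Levi graph of the result. After any $r-1$ vertices of $G$ are deleted, every remaining block has a remaining point, and any two remaining points have a remaining common block. Hence $G$ is $r$-connected. A set of points that contains a block is not a leaf set, so $\kappa_\rho(G)\le\alpha/n$.

Since $r\ge3$, there are $(t+o(1))\binom nr$ blocks. By Lemma~\ref{lem:embed}, the Euler genus of $G$ is at most
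\[
(1+o(1))\,\frac{(r-2)t}{2\,r!}\,n^r=(1+o(1))\left(\frac{c_rn}{\alpha}\right)^r.
\]
For fixed $\varepsilon>0$ and large $\gamma$, we may thus take $n=\lfloor(1-\varepsilon)\alpha\gamma^{1/r}/c_r\rfloor$ and obtain a graph of Euler genus at most $\gamma$. Letting $\varepsilon\to0$ shows that $\limsup\gamma^{1/r}\rho_r(\gamma)\le c_r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
By Theorem~\ref{thm:genus}, the graph $L_{n(\gamma)}$ shows that $\rho_3(\gamma)\le2/n(\gamma)$. Suppose that this inequality is strict for infinitely many $\gamma$. Then there are $3$-connected graphs $G_i$ of Euler genus at most $\gamma_i$, with $\gamma_i\to\infty$, and sets $R_i$ such that $\ell(G_i,R_i)<2/n(\gamma_i)$. Since $n(\gamma)=(1+o(1))(12\gamma)^{1/3}$, we have
\[
\limsup\gamma_i^{1/3}\,\ell(G_i,R_i)\le(2/3)^{1/3}.
\]
By Proposition~\ref{prop:lower} and \eqref{eq:c3}, we have $\alpha(G_i,R_i)=2$ for some $i$. For this $i$, it follows that $|R_i|>n(\gamma_i)$. However, Lemma~\ref{lem:minor} and Theorem~\ref{thm:genus} give $g(|R_i|)\le\gamma_i$, which contradicts the definition of $n(\gamma_i)$.
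\end{proof}

\section{Conclusions}

We have determined $\rho_3(\gamma)$ for $\gamma\le1$ and for all sufficiently large $\gamma$. Our methods do not determine it in between, and we have not estimated the threshold in Theorem~\ref{thm:exact}. The two extremal constructions suggest the following question.

\begin{question}
Is $\rho_3(\gamma)=\min\{\frac13,\frac2{n(\gamma)}\}$ for every $\gamma\ge0$?
\end{question}

Since $g(7)=16$, a positive answer would give $\rho_3(\gamma)=\frac13$ for all $\gamma\le15$. The first open cases are the torus and the Klein bottle.

For $r\ge4$, Theorem~\ref{thm:limit} reduces the asymptotic problem to the evaluation of finitely many Tur\'an densities. For a bound that is uniform in $r$ and $\gamma$, the best constant lies between $\frac15$ and $\frac13$, and we ask whether the planar case is the worst one.

\begin{question}
Does every $r$-connected graph $G$ of Euler genus $\gamma$, with $r\ge3$, satisfy $\kappa_\rho(G)\ge\frac13(\gamma+1)^{-1/r}$?
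\end{question}

\end{document}
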